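\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\bl}{\bar\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\avg}{avg}

\title{Distance to equilibrium in sparse random games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study graphical games with independent random payoffs on the graph $G(n,p)$, in the phase where pure Nash equilibria are unlikely. For two strategies per player, Daskalakis, Dimakis and Mossel bounded the probability of an equilibrium by $\exp(-\Omega(ne^{-2np}))$ when $1<np<\frac12\log n$. We find the true exponent. The probability is
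\[
\exp\bigl(-(1+o(1))\,n^2p\,e^{-np}/16\bigr)
\]
whenever this exponent diverges and $np$ tends to $0$ or to infinity.

We also determine how close the game comes to having an equilibrium. When $np\to\infty$ in this phase, the least possible number of players who fail to best respond is $(1+o(1))\,ne^{-np}/8$, rounded up, and we obtain its entire lower tail on the exponential scale. Near the upper phase transition we find the probability of an equilibrium up to a factor $1+o(1)$, as well as the Gaussian fluctuations of this least number. All results extend to any fixed number of strategies.
\end{abstract}

\section{Introduction}

In a \emph{graphical game} \cite{KLS}, the players are the vertices of a graph, and a player's payoff is determined by her own strategy and those of her neighbors. A \emph{pure Nash equilibrium} (PNE) is a strategy profile in which everybody plays a best response. Such a profile need not exist, and whether it is likely to exist depends on the graph.

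Daskalakis, Dimakis and Mossel \cite{DDM} examined this dependence for two strategies, random payoffs and the graph $G(n,p)$. They found a double phase transition. A PNE exists with constant probability if $p=O(n^{-2})$ or $np\ge(2+\eps)\log n$, and with vanishing probability if $1/n\ll np<(\frac12-\eps)\log n$.

This paper gives a quantitative description of the middle phase. We ask how unlikely a PNE is there, and how many players must be left dissatisfied when there is none. One formula answers both questions.

\subsection{Our model}

Fix $q\ge2$ and give every player the strategy set $\Z_q$. For a vertex set $S$ of a graph $G=(V,E)$, let $N(S)$ be the set of vertices with a neighbor in $S$; it may meet $S$. When all payoffs are independent samples from an atomless distribution, the best responses have the following law.

\begin{definition}[Random graphical game]
Each player $v$ receives an independent, uniformly random \emph{table} $f_v:\Z_q^{N(v)}\to\Z_q$. For a profile $x\in\Z_q^V$ put $\Phi_v(x)=x_v-f_v(x_{N(v)})$. We write $\Pb_G,\E_G$ when the graph is fixed, and $\Pb,\E$ when it is drawn from $G(n,p)$.
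\end{definition}

\begin{definition}[Distance to equilibrium]
Let $|y|$ be the number of nonzero coordinates of $y$. The \emph{distance to equilibrium} is $F=\min_x|\Phi(x)|$, the least possible number of players who are not best responding. A PNE exists exactly when $F=0$.
\end{definition}

Logarithms are natural, and $\xi$ is a standard normal variable. Our parameters are
\[
d=np,\qquad a=1-\frac1q,\qquad \lambda=\frac{a^2}{2}\,nd\,e^{-2ad},\qquad \nu_r=\sum_{j\le r}\binom nj(q-1)^j .
\]
For $q=2$ we have $\lambda=n^2pe^{-np}/8$.

\subsection{Discussion}

\paragraph{Clusters.} The expected number of PNE is $1$ on every graph. However, the two ends of an edge can sometimes change strategies together without disturbing anybody, so equilibria come in clusters. Informally, these moves lower the expected number of clusters to $e^{-\lambda/2}$. The same edges also make the conditional mean number of clusters fluctuate, so that it behaves like $W=e^{\sqrt\lambda\xi-\lambda}$. Tolerating $r$ dissatisfied players multiplies this mean by $\nu_r$. One therefore expects $F\le r$ to hold roughly when $\nu_rW\ge1$. Our theorems make this precise.

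\paragraph{Methodological challenges.} The second moment of the number of PNE is too large to give the right exponent, even if each cluster is counted once. We divide the count by a product of independent edge factors and split the quotient into parts of low and high degree in the tables. The high part is controlled by nearby pairs of profiles alone. The low part is a polymer partition function. It stays positive once a negligible set of players is ignored.

\subsection{Outline of main results}

\begin{theorem}[Medium connectivity: lower tail]\label{th:ld}
There are $c,C,d_0>0$, depending only on $q$, such that for $d_0\le d\le3\log n$ and every integer $r\ge0$,
\[
\left|\log\Pb[F\le r]+\frac{(\lambda-\log\nu_r)_+^2}{2\lambda}\right|\le e^{-cd}\lambda+C\sqrt{\lambda+1}.
\]
In particular, if $d\to\infty$ and $\lambda\to\infty$, a PNE exists with probability $e^{-(1+o(1))\lambda/2}$.
\end{theorem}

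\begin{theorem}[Medium connectivity: typical distance]\label{th:typ}
Let $d\to\infty$ and $\lambda\to\infty$, and put $r_*=\frac a4ne^{-2ad}$. For each $\eps\in(0,1)$, with probability tending to $1$,
\[
\lceil(1-\eps)r_*\rceil\le F\le\lceil(1+\eps)r_*\rceil .
\]
\end{theorem}

For example, let $q=2$ and $np=\log n+s$ with $s$ fixed. Unless $e^{-s}/8$ is an integer, $F$ equals the constant $\lceil e^{-s}/8\rceil$ with high probability.

\begin{theorem}[Critical connectivity]\label{th:crit}
There is $c_1=c_1(q)>0$ such that the following hold as $n\to\infty$ with $d_0\le d\le3\log n$ and $\lambda\le n^{c_1}$.
\begin{enumerate}
\item[(i)] If $\lambda\to\infty$, then $\Pb[F=0]\sim\frac12e^{-\lambda/2}$ and
\[
\sup_r\bigl|\Pb[F\le r]-\Pb[\lambda+\sqrt\lambda\,\xi\le\log\nu_r]\bigr|\to0 .
\]
\item[(ii)] If $\lambda\to\lambda_0\in[0,\infty)$, then $\Pb[F=0]\to\E\bigl[1-\exp(-e^{\sqrt{\lambda_0}\xi-\lambda_0})\bigr]$.
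\end{enumerate}
\end{theorem}

The parameter $\lambda$ has constant order at $2ad=\log n+\log\log n+O(1)$, so this is where the middle phase ends. At its other end the exponent is elementary. Let $\kappa$ be the probability that the game on a single edge has no PNE.

\begin{theorem}[Low connectivity]\label{th:low}
If $d\to0$ and $n^2p\to\infty$, then $-\log\Pb[F=0]\sim\kappa n^2p/2$, and $F/(\kappa n^2p/2)\to1$ in probability.
\end{theorem}

For $q=2$ we have $\kappa=1/8$, so Theorems \ref{th:ld} and \ref{th:low} together give the exponent stated in the abstract. We do not find the exact exponent when $d$ is a fixed positive number. For large fixed $d$, Theorem \ref{th:ld} gives it up to a factor $1+O(e^{-cd})$.

\subsection{Related work}

Random games on the complete graph are treated in \cite{Dresher,RS}. For $G(n,p)$ the closest work is \cite{DDM}. Its bound $\exp(-\Omega(ne^{-2d}))$ comes from isolated edges, and it leaves the range $\frac12\log n\le d\le2\log n$ open. We know of no sharper published estimate for this model. Pei, Cao and Zhang \cite{PCZ} use local obstructions to prove nonexistence in another class of network games.

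Ramezanpour, Realpe-Gomez and Zecchina \cite{RRZ} observed that moves of adjacent pairs create exponentially many equilibria around a planted one. Marcus, Turner, Bunin and Derrida \cite{MTBD} describe clusters of fixed points in directed random Boolean networks. They also note that near and far pairs contribute equally to the second moment, a symmetry that appears in our proof of Theorem \ref{th:crit}(ii).

Several of our tools are borrowed. Counting locally extremal solutions comes from random satisfiability \cite{DB,KKKS}. Dividing out a lognormal factor is in the spirit of small subgraph conditioning \cite{RW}. We also use Hoeffding's orthogonal decomposition, the cluster expansion \cite{KP,FV}, the entropy method \cite{BLM} and the Chen--Stein identity \cite{Chen}.

\section{Random graphs}

Except in Section \ref{s:low}, we assume $d_0\le d\le3\log n$ and put $\bl=\lambda+1$, $t=n/d^2$. Constants depend only on $q$. The letter $\eta$ stands for $e^{-cd}$, where $c>0$ may decrease from one occurrence to the next. Since $d_0$ is large, $\eta$ absorbs constants and fixed powers of $d$. Note that $\bl/n\le\eta$. Brackets $\langle\cdot\rangle$ denote the average over a uniform profile $x$, or over two independent uniform profiles $x,x'$. We write $d_v$ for the degree of $v$.

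\subsection{Weak edges and the basic expansion}

For $S\subseteq V$ put
\[
w(S)=(q-1)^{|S|}q^{-|N(S)|}\one[S\subseteq N(S)],\qquad
\beta(S)=\Bigl(\frac{1+1/d}{q}\Bigr)^{|N(S)|}.
\]
The set $S$ is \emph{$k$-linked} if it becomes connected when its vertices at distance at most $k$ are joined. Both $w$ and $\beta$ are multiplicative over $2$-linked components. Call $S$ \emph{near} if $|S|<t$. Otherwise call it \emph{far} if $|V\setminus N(S)|<t$, and \emph{intermediate} if not.

\begin{definition}[Weak edges]
A vertex $v$ is \emph{light} if $\frac{3d}{4q}\le d_v\le\frac{5d}{4q}$, and \emph{regular} if $0.9d\le d_v\le d^2$. The \emph{ball} of an edge consists of the vertices within distance $5$ of it. An edge is \emph{weak} if its ends are light, the rest of its ball is regular, and the edges meeting the ball form a tree.
\end{definition}

Let $\M$ be a family of weak edges with disjoint balls that maximizes $\Lambda=\sum_{e\in\M}w(e)$. A vertex is \emph{plain} if it is not an end of an edge of $\M$. Let $B$ be the set of regular vertices outside $\bigcup_{e\in\M}N(e)$. A weak edge $e=uv$ has $|N(e)|=d_u+d_v$, so
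\begin{equation}\label{eq:w}
q^{-2.5d/q}\le w(e)\le q^{2-1.5d/q}.
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{l:graph}
We have $\E e^{-s\Lambda}\le e^{-s\lambda+\eta\lambda}$ for $0\le s\le1$. With probability at least $1-\eta$ the graph is \emph{good}, meaning that the following hold.
\begin{enumerate}
\item[(G1)] $|\Lambda-\lambda|\le\eta\bl$ and $|V\setminus B|\le\eta n$. At most $\eta\lambda$ vertices are within distance $1$ of a vertex of degree above $d^2$.
\item[(G2)] $\sum_{e\in E\setminus\M}\beta(e)+\sum_Sd^{50|S|}\beta(S)\le\eta\lambda$, where $S$ runs over the $7$-linked sets with $3\le|S|\le2t$.
\item[(G3)] There are at most $\eta ne^{-ad}q^{0.9d}$ sets of size at most two that are $2$-linked.
\item[(G4)] $\sum_{S\text{ intermediate}}(q-1)^{|S|}q^{-|N(S)|}\le e^{-t/2}$.
\end{enumerate}
\end{lemma}

\paragraph{Reduced profiles.} For $e\in\M$, let $h_e(x)$ be the indicator that some lexicographically smaller $x'$, equal to $x$ off $e$, has $\Phi(x')=\Phi(x)$. Call $x$ \emph{reduced} if all $h_e(x)$ vanish. Let $Y(y)$ count the reduced $x$ with $\Phi(x)=y$. The smallest element of a nonempty fiber of $\Phi$ is reduced. Hence $F\le r$ if and only if $Y(y)>0$ for some $y$ with $|y|\le r$.

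Put $\chi_v=\chi_v(x,y)=q\one[\Phi_v(x)=y_v]$ and $g_v=\chi_v-1$. For $e=uv\in\M$ put
\[
W_e^0(y)=\langle\chi_u\chi_v(1-h_e)\rangle\in[0,q],\qquad W_e^0=W_e^0(0),\qquad W_e=\max(W^0_e,\tfrac12),
\]
and let $W=\prod_{e\in\M}W_e$. The variable $W^0_e$ depends only on the tables of $N(e)$, so these variables are independent. For $0\le\theta\le1$ let $Q_\theta$ be the measure whose density with respect to $\Pb_G$ is
\[
\mathcal N_\theta^{-1}\prod_{e\in\M}W_e^\theta\,\one[W^0_e\ge\tfrac12],
\]
where $\mathcal N_\theta$ is the normalizing constant.

A \emph{shift} of $f_v$ adds one constant to all its entries. It preserves $\Pb_G$ and every $h_e$. If $v$ is plain, it also preserves every $W_e^0(y)$, and hence $Q_\theta$. Averaging over shifts of $f_v$ replaces $\chi_v$ by $1$. Since $Y(y)=\langle\prod_v\chi_v\prod_e(1-h_e)\rangle$,
\begin{equation}\label{eq:shift}
\text{the average of $Y(y)$ over shifts of all plain tables is }\prod_{e\in\M}W_e^0(y).
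\end{equation}

We also record the covariance
\[
k_v:=\E_G[g_v(x,y)g_v(x',y')]=\one[x=x'\text{ on }N(v)]\,\bigl(q\one[x_v-y_v=x'_v-y'_v]-1\bigr).
\]
For $y=y'$ and $T\subseteq V$,
\begin{equation}\label{eq:k}
\E_G\Bigl\langle\prod_{v\in T}g_v\Bigr\rangle^2=\Bigl\langle\prod_{v\in T}k_v\Bigr\rangle=w(T).
\end{equation}
Indeed, if $v\in T\setminus N(T)$, averaging over $x'_v$ gives zero. Otherwise the product of the $k_v$ equals $(q-1)^{|T|}\one[x=x'\text{ on }N(T)]$.

\begin{lemma}\label{l:edge}
Let $G$ be any graph, $e\in\M$ and $0\le\theta\le1$. Then $\Pb_G[W_e^0<\frac12]\le\eta w(e)$. Both $\log\E_GW_e^\theta$ and $\log\E_G[W_e^\theta;W_e^0\ge\frac12]$ equal $(\theta^2/2-\theta+O(\eta))w(e)$. Under $Q_\theta$, the variable $\log W_e$ has mean $(\theta-1+O(\eta))w(e)$, variance $(1+O(\eta))w(e)$ and third absolute moment at most $\eta w(e)$. The same estimates hold under $\Pb_G$, with $\theta=0$.
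\end{lemma}

In particular, the density of $Q_\theta$ is a product of independent factors of mean one, each at most $2q$.

\paragraph{The expansion.} Let $I$ consist of the plain vertices and the edges of $\M$. For $y$ supported on $B$ and $T\subseteq I$ put
\[
\varphi_v=\chi_v,\qquad \varphi_{uv}=\chi_u\chi_v(1-h_{uv})/W_{uv},\qquad z_T(y)=\Bigl\langle\prod_{i\in T}(\varphi_i-1)\Bigr\rangle .
\]
The \emph{scope} of a plain $v$ is $\{v\}\cup N(v)$. The scope of $e\in\M$ is the set of vertices within distance $2$ of $e$. The factor $\varphi_i$ involves only the strategies and tables in the scope of $i$. Two elements of $I$ are \emph{adjacent} if their scopes meet. Thus $z_T$ is the product of $z_\gamma$ over the components $\gamma$ of $T$, and these factors are independent under $\Pb_G$. No two edges of $\M$ are adjacent, and a plain vertex is adjacent to at most one of them. A \emph{polymer} is a connected subset of $I$ with at most $2t$ elements.

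Shifts show two more facts. The law of $z_T(y)$ does not depend on $y$. Also, under $\Pb_G$ and $Q_\theta$, the variables $z_T(y)$ and $z_{T'}(y)$ are orthogonal unless $T$ and $T'$ have the same plain vertices.

Now let $G$ be good, and fix an integer $0\le r\le\bl$. Let $\Y$ be the set of vectors $y$ supported on $B$ with $|y|=r$. By (G1),
\begin{equation}\label{eq:Y}
\tfrac12e^{-\eta\bl}\nu_r\le|\Y|\le\nu_r\le e^{\eta n}.
\end{equation}
For $J\subseteq I$ put $W_J=\prod_{e\in J\cap\M}W_e$ and
\[
U_J=\avg_{y\in\Y}\Bigl\langle\prod_{i\in J}\varphi_i\Bigr\rangle=\avg_{y\in\Y}\sum_{T\subseteq J}z_T(y)=L_J+R_J .
\]
Here $L_J$ collects the terms with $|T\cap B|<t$, and $R_J$ collects the others. By (G1), the terms of $L_J$ have $|T|\le2t$. We omit $J$ when $J=I$. Then $WU=\avg_{y\in\Y}Y(y)$, and in general
\begin{equation}\label{eq:pos}
U_J>0\quad\Longrightarrow\quad F\le r+2|I\setminus J|.
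\end{equation}

\begin{lemma}[Low part]\label{l:low}
If $G$ is good, then
\[
\sum_{\gamma\text{ polymer}}d^{20|\gamma|}\,\E_Gz_\gamma^2\le\eta\bl,\qquad \E_{Q_\theta}L=1,\qquad\E_{Q_\theta}L^2\le e^{\eta\bl}.
\]
\end{lemma}

\begin{lemma}[High part]\label{l:high}
Let $G$ be good, let $Q$ be $\Pb_G$ or $Q_\theta$, and let $\A$ be an event determined by the $W_e$. For every fixed $J\subseteq I$,
\[
\E_Q[W_JR_J^2;\A]\le|\Y|^{-1}\bigl(Q(\A)+e^{C|I\setminus J|+\eta\bl}-1\bigr).
\]
\end{lemma}

Lemmas \ref{l:edge}--\ref{l:high} concern a fixed graph and are proved in Section \ref{s:det}.

\subsection{Medium connectivity}

\begin{proof}[Proof of Theorem \ref{th:ld}]
Put $\theta=(1-\lambda^{-1}\log\nu_r)_+$. We must show that $\log\Pb[F\le r]$ is close to $-\theta^2\lambda/2$.

\emph{Upper bound.} Let $G$ be any graph and let $r\le2\lambda$. Suppose $y$ has $X$ nonzero coordinates at ends of edges of $\M$. Then $\prod_eW_e^0(y)\le(2q)^XW$. For uniform $y$ with $|y|=j\le r$, the mean of $(2q)^X$ is at most
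\[
\sum_i(2q)^i\binom{2|\M|}i\Bigl(\frac rn\Bigr)^i\le e^{4q|\M|r/n}\le e^{\eta\Lambda}.
\]
The last step uses $r/n\le de^{-d}$ and, by \eqref{eq:w}, $|\M|\le q^{2.5d/q}\Lambda\le e^{0.92d}\Lambda$. Markov's inequality over the shifts in \eqref{eq:shift} now gives
\begin{equation}\label{eq:up}
\Pb_G[F\le r]\le\E_G\min(1,\nu_re^{\eta\Lambda}W).
\end{equation}

We may assume $\theta>0$, which implies $r\le2\lambda$. Use $\min(1,u)\le u^\theta$ and Lemma \ref{l:edge} to bound \eqref{eq:up} by $\nu_r^\theta e^{-s\Lambda}$, where $s=\theta-\theta^2/2-\eta$. If $s<0$, then $\theta\le2\eta$ and the upper bound is trivial. Otherwise Lemma \ref{l:graph} gives
\[
\log\Pb[F\le r]\le\theta(1-\theta)\lambda-(\theta-\theta^2/2)\lambda+\eta\lambda=-\theta^2\lambda/2+\eta\lambda .
\]

\emph{Lower bound.} Since $\log\nu_{\lceil\lambda\rceil}\ge\lambda$, we may assume $r\le\bl$. It suffices to treat a good graph. Let $Q=Q_\theta$. By Lemma \ref{l:edge} and Chebyshev's inequality, the event
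\[
\A=\{|\log W-(\theta-1)\lambda|\le\Delta\},\qquad\Delta=\eta\bl+C\sqrt{\bl},
\]
has $Q(\A)\ge\frac12$. By \eqref{eq:shift}, $\E_Q[U;\A]=Q(\A)$.

On $\A$ we have $W|\Y|\ge e^{-O(\Delta)}$, by \eqref{eq:Y} and the choice of $\theta$. Lemmas \ref{l:low} and \ref{l:high} therefore give
\[
\E_Q[U^2;\A]\le2\E_QL^2+2\E_Q[R^2;\A]\le e^{O(\Delta)}.
\]
By Cauchy--Schwarz, $Q(\A\cap\{U>0\})\ge e^{-O(\Delta)}$. Finally, by \eqref{eq:pos} and Lemma \ref{l:edge},
\begin{align*}
\Pb_G[F\le r]&\ge\mathcal N_\theta\,\E_Q[W^{-\theta};\A\cap\{U>0\}]\\
&\ge\exp\bigl((\theta^2/2-\theta)\lambda-\theta(\theta-1)\lambda-O(\Delta)\bigr)=e^{-\theta^2\lambda/2-O(\Delta)}.\qedhere
\end{align*}
\end{proof}

For Theorem \ref{th:typ} we need $L_J$ to be positive with high probability, which a second moment bound does not give. We use the convergence theorem for the cluster expansion.

\begin{lemma}[\cite{KP}; see {\cite[Theorem 5.4]{FV}}]\label{l:KP}
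Take a finite set of polymers with a symmetric, reflexive incompatibility relation, and real weights $|z_\gamma|\le\delta_\gamma$. Suppose that for every $\gamma$,
\[
\sum_{\gamma'\text{ incompatible with }\gamma}\delta_{\gamma'}e^{|\gamma'|}\le|\gamma|.
\]
Let $\Xi$ be the sum of $\prod z_\gamma$ over all pairwise compatible families. Then $\Xi>0$ and
\[
\log\Xi=\sum_{k\ge1}\sum_{\gamma_1,\dots,\gamma_k}\alpha_k(\gamma_1,\dots,\gamma_k)\prod_iz_{\gamma_i}.
\]
The coefficients $\alpha_k$ are symmetric, $\alpha_1=1$, and for every $\gamma_1$,
\[
\sum_{k\ge1}k\sum_{\gamma_2,\dots,\gamma_k}|\alpha_k|\prod_{i\ge2}\delta_{\gamma_i}\le e^{|\gamma_1|}.
\]
\end{lemma}

A product of two or more numbers in $[0,1]$ is at most the sum of their squares. Apply this to the ratios $|z_{\gamma_i}|/\delta_{\gamma_i}$. If $\delta_\gamma\le e^{-|\gamma|}$ for all $\gamma$, the lemma yields
\begin{equation}\label{eq:KP}
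\Bigl|\log\Xi-\sum_\gamma z_\gamma\Bigr|\le\sum_\gamma(z_\gamma/\delta_\gamma)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:typ}]
Note that $r_*=\lambda/(2ad)$ and $\log(n/r_*)=2ad+O(1)$. We use $r\log(n/r)\le\log\nu_r\le r\log(eqn/r)$. For $r=\lfloor(1-\eps)r_*\rfloor$ this gives $\log\nu_r\le(1-\eps+o(1))\lambda$. Theorem \ref{th:ld} then proves the lower bound on $F$.

For the upper bound take $r=\lceil(1+\eps/2)r_*\rceil$, so that $\log\nu_r\ge(1+\eps/3)\lambda$. Fix a good graph and work under $\Pb_G$.

\emph{Choosing $J$.} Obtain $I_0$ from $I$ by removing the plain vertices within distance $1$ of a vertex of degree above $d^2$. Each element of $I_0$ is adjacent to at most $d^7$ others. It therefore lies in at most $(ed^7)^{k-1}$ polymers of size $k$ inside $I_0$. With $\delta_\gamma=d^{-8|\gamma|}$ we get
\begin{equation}\label{eq:site}
\sum_{\gamma:\,i\in\gamma\subseteq I_0}\delta_\gamma e^{|\gamma|}\le Cd^{-8}\qquad(i\in I_0).
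\end{equation}
Call two polymers incompatible if their union is connected. By \eqref{eq:site}, the numbers $\delta_\gamma$ satisfy the condition of Lemma \ref{l:KP}.

Let $z_\gamma^*$ be the maximum of $|z_\gamma(y)|$ over $y$ supported on $B$. At most $|\gamma|$ coordinates of $y$ matter, so $\E_G(z^*_\gamma)^2\le q^{|\gamma|}\E_Gz_\gamma^2$. Put
\[
\Theta=\sum_{\gamma\subseteq I_0}|\gamma|(z_\gamma^*/\delta_\gamma)^2,\qquad X(y)=\sum_{\gamma\subseteq I_0}z_\gamma(y),
\]
with both sums over polymers. Lemma \ref{l:low} gives $\E_G\Theta\le\eta\lambda$.

For a one-edge polymer, $|z_{\{e\}}|\le\one[W_e^0<\frac12]$. Any other polymer $\gamma$ shares its set of plain vertices with at most $2^{|\gamma|}$ polymers. Orthogonality therefore gives
\[
\E_G|X(y)|\le\eta\Lambda+\Bigl(\sum_\gamma2^{|\gamma|}\E_Gz_\gamma^2\Bigr)^{1/2}\le\eta\lambda .
\]
So with high probability both $\Theta$ and $\avg_{y\in\Y}|X(y)|$ are at most $\eta\lambda$.

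Call $\gamma\subseteq I_0$ \emph{bad} if $z_\gamma^*>\delta_\gamma$. Let $J$ be $I_0$ minus the union of the bad polymers. Then $|I_0\setminus J|\le\Theta$. By (G1), with high probability $|I\setminus J|\le m$, for a deterministic $m=\lfloor\eta\lambda\rfloor$.

\emph{The low part.} Let $\Xi(y)$ be the partition function of the polymers inside $J$, with weights $z_\gamma(y)$. The bad polymers contribute at most $\Theta$ to $X(y)$ in absolute value. By \eqref{eq:site}, so do the other polymers that meet $I_0\setminus J$. Thus \eqref{eq:KP} gives $\log\Xi(y)\ge X(y)-3\Theta$. By Jensen's inequality, $\avg_y\Xi(y)\ge e^{-o(\lambda)}$.

Every term of $L_J$ occurs in $\avg_y\Xi(y)$, and the remaining terms have $|T|\ge t$. Their total is at most
\[
e^{-t}\exp\Bigl(\sum_{\gamma\subseteq J}e^{|\gamma|}\delta_\gamma\Bigr)\le e^{-t+Cnd^{-8}}\le e^{-t/2}
\]
in absolute value. Since $t\ge\lambda$, we conclude that $L_J\ge e^{-o(\lambda)}$ with high probability.

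\emph{The high part.} The set $J$ is random, so we sum Lemma \ref{l:high} over all $J'$ with $|I\setminus J'|\le m$. There are at most $e^{\eta\lambda}$ such sets, and each has $W\le q^mW_{J'}$. By Markov's inequality and \eqref{eq:Y}, with high probability all of them satisfy $WR_{J'}^2\le e^{o(\lambda)}/\nu_r$.

Lemma \ref{l:edge} gives $\log W=-\lambda+o(\lambda)$ with high probability. Hence $R_J^2\le e^{-\eps\lambda/4}$, and so $U_J>0$. Now \eqref{eq:pos} gives $F\le r+2m$. Since $2m$ is an integer and $2m\le\eps r_*/2$, this is at most $\lceil(1+\eps)r_*\rceil$.
\end{proof}

\subsection{Critical connectivity}

\begin{proof}[Proof of Theorem \ref{th:crit}]
For small $c_1$, the assumption $\lambda\le n^{c_1}$ forces $d\ge\frac14\log n$ and $\eta\bl\to0$. Fix a good graph. We have $\mathcal N_0\to1$, so $Q_0$ and $\Pb_G$ are at total variation distance $o(1)$. Lemma \ref{l:low} gives $\E_{Q_\theta}(L-1)^2\to0$.

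(i) Lyapunov's theorem and Lemma \ref{l:edge} show that $(\log W-(\theta-1)\lambda)/\sqrt\lambda$ tends to $\xi$ in law under $Q_\theta$.

Consider first the distribution of $F$. By monotonicity we may take $r\le\lambda$, since $\log\nu_{\lfloor\lambda\rfloor}\ge2\lambda$. The upper bound on $\Pb_G[F\le r]$ is \eqref{eq:up}. For the lower bound, Lemma \ref{l:high} gives $\E_{Q_0}[WR^2]\le C/\nu_r$. So on the event $\{\nu_rW\ge e^{\lambda^{1/4}}\}$ we have $U=1+o(1)>0$, except with probability $o(1)$. This proves the Gaussian approximation.

Next let $r=0$ and $Q=Q_1$. Both $\mathcal N_1$ and $\E_GW$ are asymptotic to $e^{-\lambda/2}$. Hence \eqref{eq:up} gives
\[
\Pb_G[F=0]\le e^{-\lambda/2}\bigl(\E_Q\min(W^{-1},1)+o(1)\bigr)=(\tfrac12+o(1))e^{-\lambda/2}.
\]
For the reverse inequality let $\A=\{\log W\le-\lambda^{1/4}\}$, so that $Q(\A)\to\frac12$. We have $\E_Q[WL^2;\A]\to0$, and Lemma \ref{l:high} gives $\E_Q[WR^2;\A]\le\frac12+o(1)$. By Cauchy--Schwarz,
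\[
\Pb_G[F=0]\ge\mathcal N_1\,\E_Q[W^{-1};U>0]\ge\mathcal N_1\frac{\E_Q[U;\A]^2}{\E_Q[WU^2;\A]}\ge(\tfrac12-o(1))e^{-\lambda/2}.
\]
Graphs that are not good contribute at most $\sqrt\eta\,(\E e^{-(1-\eta)\Lambda})^{1/2}=o(e^{-\lambda/2})$, by \eqref{eq:up}, Cauchy--Schwarz and Lemma \ref{l:graph}.

(ii) Work under $Q=Q_0$. Then $\log W$ tends in law to $\sqrt{\lambda_0}\xi-\lambda_0$, and $\E_QW^2=O(1)$. Take $r=1$. Since $WU=\avg_yY(y)$, Lemmas \ref{l:low} and \ref{l:high} give
\begin{equation}\label{eq:avg}
\E_Q\Bigl|\avg_{y\in\Y}Y(y)-W\Bigr|\to0 .
\end{equation}
Write $Y=Y(0)$. Put $\psi(0)=0$ and $\psi(j)=\int_0^1s^{j-1}e^{-Ws}\,ds\in[0,1]$ for $j\ge1$. Integration by parts gives the Chen--Stein identity
\[
\one[Y>0]-(1-e^{-W})=Y\psi(Y)-W\psi(Y+1).
\]
We show that the right side has mean $o(1)$.

Let $y\in\Y$ be supported on $v$, and fix $x$. Subtract $y_v$ from the single entry $f_v(x_{N(v)})$. This preserves $Q$, $W$ and all $h_e$, and it turns the event $\Phi(x)=0$ into $\Phi(x)=y$. If $x$ was a reduced PNE, then $Y$ falls by exactly one, unless some reduced $x'\ne x$ agrees with $x$ on $N(v)$ and has $\Phi(x')=0$ off $v$. Let $b_v$ be the $\Pb_G$-expected number of such pairs $(x,x')$. Summing over $x$ gives
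\[
\bigl|\E_Q[Y\psi(Y)]-\E_Q[Y(y)\psi(Y+1)]\bigr|\le2b_v .
\]
In view of \eqref{eq:avg}, it remains to prove $\avg_{v\in B}b_v\to0$.

Let $S$ be the set on which such a pair disagrees, and put $S'=S\setminus\{v\}$. Necessarily $v\notin N(S)$ and $S'\subseteq N(S')$. The pairs with a given $S$ contribute at most $(q-1)^{|S|}q^{-|N(S)|}\le qw(S')$.

Suppose first that $S'$ is near. No $2$-linked component of $S$ is an edge $e\in\M$, since otherwise $h_e(x)=1$ or $h_e(x')=1$. So each component is $\{v\}$, an edge outside $\M$, or a set of size at least three. By (G2), the total contribution is at most $\exp(Cq^{-0.9d}+\eta\lambda)-1=o(1)$.

Intermediate sets $S'$ contribute $o(1)$ by (G4). A far set $S'$ has $v\notin N(S')$ for fewer than $t=o(|B|)$ vertices $v$. So it suffices to show $\sum_{S\text{ far}}w(S)=O(1)$.

Take $y=y'=0$ in $k_v$. The pairs $x,x'$ with disagreement set $S$ contribute exactly $w(S)$ to $\langle\prod_{v\in V}(1+k_v)\rangle$. For far $S$ this product equals $K=\sum_{|T|<t}\prod_{v\in T}k_v$, because $k_v=0$ on $N(S)$. Near sets contribute at most $\nu_t^2q^{-n}=o(1)$ to $\langle|K|\rangle$. Intermediate sets contribute $o(1)$ by (G4), since $|K|\le q^{n-|N(S)|}$. By \eqref{eq:k} and (G2),
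\[
\sum_{S\text{ far}}w(S)=\langle K\rangle+o(1)=\sum_{|T|<t}w(T)+o(1)\le e^{\Lambda+\eta\lambda}+o(1)=O(1).\qedhere
\]
\end{proof}

\subsection{Low connectivity}\label{s:low}

\begin{proof}[Proof of Theorem \ref{th:low}]
Let $\mu=\binom n2p$. With high probability there are $(1+o(1))\mu$ edges, and only $o(\mu)$ vertices lie in components with two or more edges. Each isolated edge independently adds $1$ to $F$ with probability $\kappa$, and adds $0$ otherwise. This proves the statement about $F$.

For the lower bound on $\Pb[F=0]$, mark each edge independently with probability $\kappa$, as in \cite{DDM}. Then $\Pb[F=0]$ is at least the probability that $G$ is a matching with no marked edge. By Harris's inequality this is at least
\[
(1-\kappa p)^{\binom n2}(1-p^2)^{n^3}=e^{-(\kappa+o(1))\mu}.
\]

For the upper bound, expose the pairs of vertices in a fixed order. Call a pair \emph{crowded} if it meets an edge found earlier. Let $M_0$ and $M_1$ count the edges found at uncrowded and crowded pairs. At least $M_0-2M_1$ edges are isolated, so $\Pb_G[F=0]\le(1-\kappa)^{M_0-2M_1}$.

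Dividing $(1-\kappa)^{M_0-2M_1}$ by the product of the conditional means of its one-step factors gives a variable of mean one. These means are $1-\kappa p$ at uncrowded pairs and $1+O(p)$ at crowded pairs. If $|E|\le10\mu$, at most $20\mu n$ pairs are crowded, and the product is at most $e^{-\kappa\mu+O(\mu d)}$. Hence
\[
\Pb[F=0]\le e^{-\kappa\mu+O(\mu d)}+\Pb[|E|>10\mu]\le e^{-(\kappa+o(1))\mu}.\qedhere
\]
\end{proof}

\section{Deterministic graphs}\label{s:det}

\subsection{A single weak edge}

\begin{proof}[Proof of Lemma \ref{l:edge}]
Let $e=uv$ and $w=w(e)$. Since $\langle g_u\rangle=\langle g_v\rangle=0$, we have $W_e^0=1+\zeta-H$, where $\zeta=\langle g_ug_v\rangle$ and $H=\langle\chi_u\chi_vh_e\rangle$. Both are bounded. We claim that
\begin{equation}\label{eq:mom}
\E_G\zeta=0,\quad\E_G\zeta^2=w,\quad\E_G\zeta^4\le Cw^2,\quad\E_GH=(\tfrac12+O(\eta))w,\quad\E_GH^2\le\eta w .
\end{equation}

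The first identity is clear, and the second is \eqref{eq:k}. The vertices $u,v$ have no common neighbor. So, given $x_u$ and $x_v$, the average of $g_ug_v$ is a product of two independent averages, of $q^{d_u-1}$ and $q^{d_v-1}$ independent bounded centered variables. This proves the fourth moment bound.

By shifting $f_u$ and $f_v$ we get $\E_GH=\E_G\langle h_e\rangle$. A profile $x'\ne x$ that equals $x$ off $e$ and has $\Phi(x')=\Phi(x)$ must differ from $x$ at both $u$ and $v$. There are $(q-1)^2$ candidates, and on average half of them precede $x$. Each satisfies $\Phi(x')=\Phi(x)$ with probability $q^{-|N(e)|}$. Two candidates differ at one end, say $u$, and then each neighbor of $u$ consults three distinct entries. So both succeed with probability at most $q^{-|N(e)|-d_u}\le\eta w$. Bonferroni's inequalities give the estimate for $\E_GH$.

Finally, $\E_GH^2\le q^4\E_G\langle h_e(x)h_e(x')\rangle$. Given $x$, with probability $1-\eta$ the profile $x'$ differs from $x$ on $N(z)\setminus e$ for every $z\in N(e)$. In that case $h_e(x)$ and $h_e(x')$ consult disjoint entries and are independent. Thus $\E_GH^2\le q^4(w^2+\eta w)$, and \eqref{eq:mom} follows.

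By \eqref{eq:mom}, the variable $W_e^0-1$ has mean $-(\frac12+O(\eta))w$, second moment $(1+O(\eta))w$ and third absolute moment at most $\eta w$. Markov's inequality gives $\Pb_G[W_e^0<\frac12]\le\eta w$. The other claims follow by expanding $u^\theta$, $u^\theta\log u$ and $u^\theta\log^2u$ to second order at $u=1$, on the interval $[\frac12,q]$.
\end{proof}

\subsection{The low part}

\begin{proof}[Proof of Lemma \ref{l:low}]
Let $A\subseteq\M$, let $V_A$ be the set of ends of its edges, and let $T\subseteq V\setminus V_A$. We first show
\begin{equation}\label{eq:gen}
\E_G\Bigl\langle\prod_{v\in T}g_v\prod_{e\in A}(\varphi_e-1)\Bigr\rangle^2\le C^{|T|+|A|}q^{-|N(T)|}.
\end{equation}
Expand the product over $A$ and bound the coefficients $1/W_e$ by $2$. It is then enough to prove the bound for $\langle\Gamma\rangle$, where
\[
\Gamma=\prod_{v\in T}g_v\prod_{uu'\in A'}\chi_u\chi_{u'}(1-h_{uu'}),\qquad A'\subseteq A.
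\]
Suppose $x$ and $x'$ differ on $N(v)\setminus V_A$ for some $v\in T$. Add one uniform constant to all entries of $f_v$ whose argument agrees with $x$ on $N(v)\setminus V_A$. This changes no factor of $\Gamma(x)\Gamma(x')$ except $g_v(x)$, which averages to zero. So only pairs agreeing on $N(T)\setminus V_A$ contribute to $\E_G\langle\Gamma\rangle^2$, and \eqref{eq:gen} follows.

Now consider a polymer $\gamma$ with set of plain vertices $T$.

If $|T|\ge3$, then $T$ is $7$-linked, $|\gamma|\le2|T|$, and at most $2^{|T|}$ polymers have this $T$. Their total is controlled by \eqref{eq:gen} and (G2).

If $\gamma=T$ and $|T|\le2$, then $\E_Gz_\gamma^2=w(T)$. This vanishes unless $T$ is an edge outside $\M$, so (G2) applies again. If $T$ is empty, then $\gamma=\{e\}$ and $\E_Gz_\gamma^2\le\Pb_G[W^0_e<\frac12]\le\eta w(e)$.

There remain the polymers $\gamma=T\cup\{e\}$ with $1\le|T|\le2$ and $T$ inside the ball of $e=uv$. For each $e$ their number is at most a fixed power of $d$. It therefore suffices to show $\E_Gz_\gamma^2\le\eta w(e)$. Put $\Gamma=\prod_{z\in T}g_z$ and write
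\[
W_e(\varphi_e-1)=g_u+g_v+g_ug_v-\chi_u\chi_vh_e+(1-W_e).
\]
A vertex of $T$ is regular and has at most one neighbor in $N(e)$. So $|N(T\cup\{u\})|\ge d_u+0.9d-1\ge|N(e)|+d/5$, and likewise for $v$. By \eqref{eq:gen}, the averages of $\Gamma$ times each of the first three terms have second moment at most $\eta w(e)$. The fourth term contributes at most $CH$ in absolute value. For the fifth, \eqref{eq:mom} and \eqref{eq:gen} give
\[
\E_G[(1-W_e)^2\langle\Gamma\rangle^2]\le C\E_GH^2+C(\E_G\zeta^4)^{1/2}(\E_G\langle\Gamma\rangle^2)^{1/2}\le\eta w(e).
\]
This proves the first assertion.

Under $Q_\theta$ we have $z_{\{e\}}=0$. Hence $z_T$ vanishes unless each edge in $T\subseteq I$ is adjacent to a plain vertex of $T$. Orthogonality gives $\E_{Q_\theta}L=1$. It also gives, with Jensen's inequality for the average over $y$,
\[
\E_{Q_\theta}L^2\le\sum_{|T|\le2t}2^{|T|}\E_{Q_\theta}z_T^2 .
\]
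At most $|T|$ factors of the density of $Q_\theta$ share tables with $z_T$. So $\E_{Q_\theta}z_T^2\le(2q)^{|T|}\E_Gz_T^2$. By independence of components, the sum is at most $\exp(\sum_\gamma(4q)^{|\gamma|}\E_Gz_\gamma^2)\le e^{\eta\bl}$.
\end{proof}

\subsection{The high part}

\begin{proof}[Proof of Lemma \ref{l:high}]
Let $D$ be the set of vertices that are neither in $J$ nor ends of edges in $J$. Then $|D|\le2|I\setminus J|$. Put $\Psi=\prod_{i\in J\setminus B}\varphi_i$. Under $Q$, the tables of $B$ are uniform and independent of $\Psi$, $W_J$ and $\A$. Integrating them out gives
\[
\E_Q[W_JR_J^2;\A]=\avg_{y,y'\in\Y}\E_Q\bigl[W_J\langle\Psi(x)\Psi(x')K\rangle;\A\bigr],\qquad
K=\sum_{\substack{T\subseteq B\cap J\\|T|\ge t}}\ \prod_{v\in T}k_v .
\]
Let $S$ be the set on which $x$ and $x'$ disagree.

\emph{Step 1: only near pairs matter.} By (G1), $W_J\Psi(x)\Psi(x')\le e^{\eta n}$. Recall that $k_v=0$ on $N(S)$ and $|k_v|\le q-1$. So $K=0$ for far $S$, and $|K|\le q^{n-|N(S)|}$ always. By (G4), intermediate sets contribute at most $e^{\eta n-t/2}$.

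For near $S$, replace $K$ by $\prod_{v\in B\cap J}(1+k_v)$. The error is at most $e^{\eta n}\nu_t^2q^{-n}$. By \eqref{eq:Y}, both errors are below $\eta/|\Y|$. Restoring the tables of $B$, we are left with
\begin{equation}\label{eq:near}
\avg_{y,y'}\E_Q\Bigl[W_J\Bigl\langle\one[S\text{ near}]\prod_{i\in J}\varphi_i(x,y)\varphi_i(x',y')\Bigr\rangle;\A\Bigr].
\end{equation}

\emph{Step 2: the weight of a near pair.} A pair contributes nothing if some $e\in\M$ with $N(e)\cap D=\emptyset$ is a $2$-linked component of $S$. Indeed, a contributing pair would have $\Phi(x)=\Phi(x')=0$ on $N(e)$. Exchanging the coordinates of $x$ and $x'$ on $e$ then preserves both values of $\Phi$, so $h_e(x)=1$ or $h_e(x')=1$. Call the other near sets \emph{admissible}.

Write $x'=x+\sigma$, and let $\mathcal E$ be the event that $\Phi(x+\sigma)-\Phi(x)=y'-y$ off $D$. Since $W_J\prod_{i\in J}\varphi_i(x',y')\le q^n\one[\Phi(x')=y'\text{ off }D]$, expression \eqref{eq:near} is at most
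\begin{equation}\label{eq:near2}
\frac1{|\Y|}\avg_y\sum_{y'}\sum_\sigma\E_Q\Bigl[\Bigl\langle\one_{\mathcal E}\prod_{i\in J}\varphi_i(x,y)\Bigr\rangle;\A\Bigr],
\end{equation}
where $\sigma$ has admissible support $S$. The event $\mathcal E$ is invariant under shifts, so the factors $\varphi_v$ of plain vertices average to $1$. In particular, the summand with $\sigma=0$ and $y'=y$ is at most $Q(\A)$. In the other summands we drop $\A$.

For fixed $x$, the event $\mathcal E$ involves only the tables of $N(S)$. Its $\Pb_G$-probability is $q^{-|N(S)\setminus D|}$ if
\begin{equation}\label{eq:cond}
y'_v-y_v=\sigma_v\quad\text{for all }v\notin N(S)\cup D,
\end{equation}
and zero otherwise. At most $|S|$ edges $e\in\M$ have $N(e)\cap N(S)\neq\emptyset$. For these, bound $\varphi_e$ and the corresponding factor of the density of $Q$ by constants. Each other edge integrates independently to at most $1$, because $\langle\varphi_e\rangle\le1$. Thus a summand is at most $C^{|S|}q^{-|N(S)\setminus D|}$ when \eqref{eq:cond} holds.

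\emph{Step 3: counting $y'$.} Put $S^\circ=S\setminus(N(S)\cup D)$ and $S^+=S\cup N(S)\cup D$. By \eqref{eq:cond}, the vectors $y$ and $y'$ agree off $S^+$ and differ at every vertex of $S^\circ$. In particular $S^\circ\subseteq B$.

Since $|y|=|y'|$, their restrictions to $S^+$ have the same number $j$ of nonzero coordinates. Put $\tau=\sqrt{r/|B|}\le\eta$. A uniform $y\in\Y$ has a prescribed restriction of this kind with probability at most $\tau^{2j}$. So we may give weight $\tau$ to each nonzero coordinate of either restriction and sum over all pairs of restrictions. The mean number of possible $y'$ is then at most
\[
(1+q\tau)^{2|N(S)\cup D|}(3q\tau)^{|S^\circ|}\le(1+1/d)^{|N(S)|+|D|}(3q\tau)^{|S^\circ|}.
\]
These estimates count the summand $\sigma=0$, $y'=y$ as $1$. Therefore $|\Y|$ times \eqref{eq:near2} is at most
\[
Q(\A)-1+C^{|D|}\sum_{S\text{ admissible}}C^{|S|}\beta(S)\,\tau^{|S^\circ|}\,\one[S^\circ\subseteq B].
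\]

\emph{Step 4: summation.} The last summand is multiplicative over $2$-linked components. We bound the sum by a product over four types of component.
\begin{itemize}
\item Sets of size at least three, and edges outside $\M$, give a factor $e^{\eta\lambda}$ by (G2).
\item At most $|D|$ edges of $\M$ are allowed. They give a factor $C^{|D|}$.
\item The remaining components that lie inside $D$ give a factor $C^{|D|}$, since their union is a subset of $D$.
\item Any other component has at most two vertices, and one of them lies in $S^\circ\subseteq B$. That vertex is regular, so the weight is at most $C\tau q^{-0.9d}$. By (G3) these weights sum to at most $\eta\tau ne^{-ad}\le\eta\sqrt{\lambda\bl}$. They give a factor $e^{\eta\bl}$.
\end{itemize}
The product is at most $e^{C|D|+\eta\bl}$, as required.
\end{proof}

\appendix
\section*{Appendix: Omitted proofs}

\begin{proof}[Proof of Lemma \ref{l:graph}]
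\emph{The mean of $\Lambda$.} We have
\[
\E\sum_{e\in E}w(e)=\binom n2pa^2\bigl(1-a(2p-p^2)\bigr)^{n-2}=(1+O(\eta))\lambda .
\]
Fix $e=uv$ and bias the law of $G$ by $w(e)\one[e\in E]$. Then $G-\{u,v\}$ is still $G(n-2,p)$. Independently, each other vertex is joined to $u$ alone with probability $(1+O(p))p/q$, to $v$ alone with the same probability, and to both with probability $O(p^2)$.

By Chernoff's bound, $u$ and $v$ are light with probability $1-\eta$. A first moment count of paths shows that, with probability $1-\eta$, all other vertices within distance $10$ of $e$ are regular and these vertices, with $u$ and $v$, span no cycle. Edges with these properties are weak. Their balls are disjoint, because a light vertex is not regular. Hence
\begin{equation}\label{eq:mean}
\E\Lambda=(1+O(\eta))\lambda,\qquad\E\sum_{e\in E\setminus\M}w(e)\le\eta\lambda .
\end{equation}

\emph{Concentration of $\Lambda$.} We use the following result of the entropy method \cite{BLM}. Let $X$ be a function of independent variables, and let $X^{(i)}$ be its value after the $i$th variable is resampled. Suppose that $|X-X^{(i)}|\le1$ and that, conditionally on the original variables, $\sum_i\E(X-X^{(i)})_+^2\le\alpha X$. Then $\operatorname{Var}X\le\alpha\E X$, and $\log\E e^{-s(X-\E X)}\le(e-1)\alpha s^2\E X$ for $0\le s\le1$.

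Let $w_-$ and $w_+$ be the two bounds in \eqref{eq:w}. Changing one pair of vertices spoils at most two members of $\M$, and spoils none unless the pair meets one of their balls. So $|\Lambda-\Lambda^{(i)}|\le2w_+\le1$. For each ball, the probabilities that resampling changes a pair meeting it sum to at most $d^{14}$. The conditional sum above is therefore at most
\[
4w_+^2d^{14}|\M|\le4d^{14}(w_+^2/w_-)\Lambda\le\eta\Lambda .
\]
With \eqref{eq:mean}, this proves the exponential bound. Chebyshev's inequality gives the first part of (G1).

For each remaining condition we bound an expectation, and Markov's inequality finishes the proof.

\emph{Conditions (G1) and (G3).} The expected number of vertices that are not regular is at most $\eta n$, and $|V\setminus B|$ is at most $d+1$ times this number. The expected number of vertices within distance $1$ of a vertex of degree above $d^2$ is at most $ne^{-3d}\le\eta\lambda$. The expected number of sets in (G3) is at most $n(1+d+d^2)$, and $0.9\log q>a$ for all $q\ge2$.

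\emph{Condition (G2).} For an edge $e$, we have $\beta(e)\le Cw(e)$ if $|N(e)|\le10d$, and $\beta(e)\le e^{-5d}$ otherwise. So \eqref{eq:mean} handles the first sum.

A $7$-linked set of size $k$ lies in a subtree of $G$ with $m\le7k$ vertices. Put $a'=1-(1+1/d)/q$, and count only the neighbors outside this tree. For $k\le2t$, the expected sum of $\beta(S)$ over these sets is at most
\[
\sum_{m=k}^{7k}\binom nm m^{m-2}p^{m-1}2^m\bigl[1-a'(1-(1-p)^k)\bigr]^{n-m}\le n\,(Cd^7e^{-ad})^k .
\]
Here we used $a'\ge a-1/d$, $pk\le2/d$ and $m\le14n/d^2$. Multiply by $d^{50k}$ and sum over $k\ge3$. The result is at most $Cnd^{171}e^{-3ad}\le\eta\lambda$.

\emph{Condition (G4).} We have $q^{n-|N(S)|}=\sum_{T\subseteq V\setminus N(S)}(q-1)^{|T|}$. For intermediate $S$, at least half of this sum comes from $|T|\ge t/2$. No edge joins $S$ to such a $T$, and for fixed $S,T$ this has probability at most $e^{-p|S||T|/3}$. By symmetry, the expectation of the sum in (G4) is at most
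\[
4q^{-n}\sum_{t/2\le|S|\le|T|}(q-1)^{|S|+|T|}e^{-p|S||T|/3}.
\]
The terms with $|T|<n/\sqrt d$ total at most $4q^{-n}\nu_{n/\sqrt d}^2\le e^{-n/2}$. For the others, sum first over $T$ and use $\binom ns\le(2ed^2)^s$ for $s\ge t/2$. Their total is at most
\[
4\sum_{s\ge t/2}\bigl(2eqd^2e^{-\sqrt d/3}\bigr)^s\le e^{-t}.
\]
So (G4) fails with probability at most $2e^{-t/2}\le\eta$.
\end{proof}

\end{document}
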